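# Resonance tongues and near-resonant waves in weakly forced reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodically forced oscillatory media show near-resonant patterns, which do not lock to the forcing but appear in tongues and have several peaks in their phase distribution. We prove that this behavior occurs in every reaction-diffusion system with a diffusively stable uniform oscillation, for weak forcing and up to exponentially large length scales. Among slowly varying patterns near the oscillation, only the uniform one can remain stably locked as the forcing frequency is varied. Long traveling waves exist and are stable at all forcing frequencies. Their frequency ratio has no plateau, yet it follows the devil's staircase of a single oscillator with an error proportional to the wavenumber. At a first-order $m{:}n$ resonance their phase distribution tends to a universal density, which has exactly $m$ peaks for sinusoidal forcing. The proofs rest on a positivity property of long-wave phase perturbations that holds although the system has no maximum principle.

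## I. INTRODUCTION

A self-sustained oscillator driven at a frequency $\omega_f$ can adjust its own frequency to a rational fraction $n/m$ of $\omega_f$. The adjustment persists over tongue-shaped regions of forcing frequency and amplitude. At fixed amplitude the frequency ratio is typically a devil's staircase, with one step for each tongue [1].

Lin, Hagberg, Meron, and Swinney [2] measured the corresponding diagram for a spatially extended Belousov-Zhabotinsky reaction. They found tongues in Farey order, but many patterns inside the tongues were not locked. Traveling and spiral waves missed the frequency $n\omega_f/m$ while their phase histograms had $m$ peaks. They called this response near-resonant, and supported it with experiments and simulations.

Most of the theory uses amplitude or phase equations near a single resonance [3–8]. These describe fronts, front trains, and standing waves, but they are truncations of the reaction-diffusion system. Rigorous results are of three kinds.

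- Symmetry prevents a modulated rotating wave from locking [9,10]. This argument perturbs a fixed wave. A wave of small wavenumber $k$ has decay rates of order $k^2$, so the argument does not reach forcing amplitudes beyond $k^2$, where fronts and sharp peaks form.
- For scalar or order-preserving equations, stable states are uniform or monotone [11,12]. An attracting limit cycle is incompatible with such an order.
- Phase dynamics and diffusive stability have been justified for unforced systems [13–15].

In this paper we treat the full forced system with unequal diffusion coefficients, and all resonances at once. We show which slowly varying patterns can lock, why unlocked waves still display the tongues of a single oscillator, and what their phase distribution is. For forcing amplitude $\gamma$ the results cover wavenumbers down to $\exp(-\gamma^{-1/40})$, far below $\sqrt\gamma$.

The system is defined in Sec. II and the results are stated in Sec. III. The positivity property is proved in Sec. IV and applied to standing and traveling waves in Sec. V. Section VI compares the results with the observations and states their limits.

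## II. FORCED REACTION-DIFFUSION SYSTEM

We consider
$$u_t=D\Delta u+f(u)+\gamma g(u,\omega_f t),\qquad x\in\mathbb R^2. \tag{1}$$
Here $u$ is a vector of concentrations and $D$ is diagonal with positive entries. The functions $f$ and $g$ are smooth, and $g$ is $2\pi$-periodic in $\tau=\omega_f t$. The frequency $\omega_f=2\pi/T_f$ lies in a fixed compact interval $I\subset(0,\infty)$. Unless noted, constants $C$ depend only on $D,f,g,I$.

The kinetics has a periodic orbit $u_0(\omega_0t)$, with $u_0$ of period $2\pi$. We make the stability assumption of Ref. [14].

**Hypothesis.** For real $\kappa\ne0$, all Floquet multipliers of $\dot v=[f'(u_0(\omega_0t))-\kappa^2D]v$ lie inside the unit circle. For $\kappa=0$ the same holds except for a simple multiplier 1, whose exponent continues as $-d\kappa^2+O(\kappa^4)$ with $d>0$.

For equal diffusion coefficients this says only that the limit cycle is linearly stable.

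On a thin closed tube $\mathcal U$ around the cycle there is a smooth asymptotic phase $\Theta$, with $\Theta(u_0(\theta))=\theta$. Its gradient $Z$ satisfies $Z\cdot f=\omega_0$ [14]. With $Z_0(\theta)=Z(u_0(\theta))$, define
$$a=Z_0\cdot Du_0',\qquad b=Z_0\cdot Du_0'',\qquad G(\theta,\tau)=Z_0\cdot g(u_0,\tau).$$
Brackets will denote the average over $\theta$. Then $d=\langle a\rangle$ [14], and we set $c=\langle b\rangle$ and $\sigma=c/d$.

For small $\gamma$ the forced kinetics has an attracting invariant torus, whose stable fibers form a $C^1$ foliation that depends continuously on $\gamma$ [16]. There is therefore a phase $\Theta_\gamma(u,\tau)$, tending to $\Theta$ in $C^1$ as $\gamma\to0$, which obeys a closed equation
$$\dot\theta=F(\theta,\omega_ft) \tag{2}$$
along uniform solutions, with $F$ of class $C^1$. Let $\Pi$ be the lifted period map of Eq. (2), and let $\rho=\lim\theta(t)/(\omega_ft)$. The function $\rho(\omega_f)$ is the staircase of a single oscillator. The $m{:}n$ tongue is the set where $\rho=n/m$, with $m$ and $n$ coprime.

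## III. RESONANCE TONGUES

### A. Locked patterns

A solution is *locked* if it has period $mT_f$ in time for some integer $m$.

**Theorem 1.** Let $N$ be sufficiently large. Let $u$ be a nonuniform locked solution with values in $\mathcal U$, on a periodic rectangle with sides in $[1,N]$. Suppose that
$$\gamma+\sup|\nabla u|\le(\ln N)^{-40}.$$
Then one of the following holds.

(a) The solution has a real Floquet multiplier larger than 1.

(b) The solution is a plane wave with strictly monotone phase. After any sufficiently small nonzero change of $\omega_f$, there is no nearby solution of period $mT_f$.

On a no-flux rectangle with sides in $[1,N/2]$, only (a) occurs.

### B. Near-resonant waves

We call a traveling wave *linearly stable* if, in the moving frame, all its multipliers lie inside the unit circle except for a simple multiplier 1.

**Theorem 2.** There are constants $k_0$, $K_0$, and $C$ with the following property. For
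$$0<k\le k_0,\qquad 0\le\gamma\le|\ln k|^{-40},\qquad \omega_f\in I,$$
Eq. (1) has a traveling wave $u=U(kx_1+\omega t,\omega_ft)$, with $U$ of period $2\pi$ in both arguments. It depends smoothly on $(\gamma,\omega_f)$ and continues the unforced wave train. It is linearly stable on every periodic rectangle with sides in $[1,k^{-2}]$ that holds a whole number of wavelengths. With $\delta=K_0(k+\sqrt\gamma\,|\ln k|)$, the ratio $R=\omega/\omega_f$ satisfies
$$\frac{\partial R}{\partial\omega_f}\le-\frac{k}{C\delta},\qquad |R-\rho|\le Ck\delta. \tag{3}$$

By the first inequality, every $m{:}n$ tongue of the wave collapses to a curve. By the second, the wave follows the whole staircase of the oscillator. For any fixed $M>0$ we may take $k=\gamma^M$ when $\gamma$ is small, so every tongue whose width is a power of $\gamma$ is resolved.

### C. Phase distributions

Let $\mu$ be the distribution of the phase $\Theta_\gamma(u(x,0),0)$ over one wavelength of this wave. For an $m{:}n$ resonance define
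$$\Gamma(\alpha)=\frac1{2\pi m}\int_0^{2\pi m}G(\alpha+n\tau/m,\tau)\,d\tau .$$
This function has period $2\pi/m$.

**Theorem 3.** (a) For every arc $J$, $|\mu(\Pi J)-\mu(J)|\le Ck\delta$. If $\rho=n/m$, then for $0<\eta\le1$,
$$\mu\{\theta:\ |\Pi^m(\theta)-2\pi n-\theta|\ge\eta\}\le Cmk\delta/\eta .$$

(b) Let $m\omega_0/n$ be interior to $I$. Fix $K>0$ and $\nu$, and put $k=K\sqrt\gamma$ and $n\omega_f/m=\omega_0-\gamma\nu$. As $\gamma\to0$, the ratio $(\omega-n\omega_f/m)/\gamma$ tends to $\Omega$, and the density of $\mu$ tends uniformly to $K/(2\pi P(\theta))$. Here $(P,\Omega)$ is the unique solution, with $P$ positive and $2\pi$-periodic, of
$$dPP'+cP^2-\frac{\Omega}{K}P+\nu+\Gamma(\theta)=0,\qquad\langle1/P\rangle=1/K. \tag{4}$$
The function $P$ has period $2\pi/m$. If $\Gamma'$ has exactly two zeros in that period, the limiting density has exactly $m$ peaks.

Part (a) says that the unlocked wave concentrates its phase near the locked phases of the oscillator, with nearly equal weight around each point of a periodic orbit.

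## IV. PHASE PERTURBATIONS

### A. Setting

Let $u$ be a solution defined for all times, with values in $\mathcal U$, on a periodic rectangle with sides in $[1,N]$ and $N\ge3$. Put $\theta=\Theta(u)$, lifted to a real function, and $y=u-u_0(\theta)$. Let $\delta$ be small, and set
$$\gamma\le\delta^2,\qquad\delta'=\delta^{7/6},\qquad\varepsilon=\delta\delta'+\gamma .$$
From here on, $X=O(Y)$ for a field $X$ means that $X$ *and each of its spatial derivatives* is bounded by a constant times $Y$.

We use two conditions on the pattern, to be verified in Sec. V:
$$\nabla\theta=O(\delta),\qquad \nabla^2\theta,\ y,\ \theta_t-\omega_0=O(\delta^2), \tag{B1}$$
$$\nabla^3\theta,\ \nabla\theta_t,\ \nabla y=O(\delta\delta'). \tag{B2}$$

The linearized operator is $\mathcal L=\partial_t-D\Delta-B$, with $B=f'(u)+\gamma g_u$. We split a perturbation $v$, periodic on the rectangle, as
$$\phi=Z(u)\cdot v,\qquad w=v-\phi e,\qquad e=u_0'(\theta).$$
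We say that $v$ lies in the cone $\mathcal C(\delta)$ at a given time if, for all $x$,
$$\phi>0,\qquad|\nabla\phi|+|\phi_t|+|w|+|\nabla w|\le\delta\phi .$$
Cones of log-Lipschitz functions are a standard tool for transfer operators [17].

In Lemmas 1–3 we assume that $v\in\mathcal C(\delta)$ for all $t\le t_1$, and that $\mathcal Lv=O(\gamma\phi)$. The right side may jump in time. The conclusions hold for $t\le t_1$. Differentiating $Z\cdot f=\omega_0$ gives $\Theta''[f,v]+Z\cdot f'v=0$, and hence
$$\phi_t=Z\cdot D\Delta v+\Theta''[D\Delta u,v]+\gamma\big(\Theta''[g,v]+Z\cdot g_uv\big)+Z\cdot\mathcal Lv. \tag{5}$$

### B. Fast components

**Lemma 1.** Under (B1), $\nabla^2\phi$, $\phi_t$, and $w$ are $O(\delta'\phi)$.

*Proof.* Move the point of interest to $(0,0)$. Put $\theta_0=\theta(0,0)$, $B_0(t)=f'(u_0(\theta_0+\omega_0t))$, and $Q=1-u_0'(\theta_0)\otimes Z_0(\theta_0)$. Let $\mathcal G(x,s)$ be the Green's function of $\partial_t-D\Delta-B_0$ from time $-s$ to time 0. We claim that
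$$|\mathcal G|\le Cs^{-1}e^{-|x|/\sqrt s}\quad(s>0),\qquad|\nabla^{j+2}\mathcal G|+|Q\nabla^j\mathcal G|\le C_js^{-2}e^{-|x|/\sqrt s}\quad(s\ge1). \tag{6}$$

The Fourier symbol $M(\kappa)$ of $\mathcal G$ is entire. For $\kappa=\xi+i\eta$ with $|\eta|=s^{-1/2}$,
$$|M|\le Ce^{-|\xi|^2s/C},\qquad|QM|\le C(|\xi|^2+1/s)e^{-|\xi|^2s/C}.$$
As for real $\kappa$ in Ref. [14], there are three cases.

- For bounded $s$ or large $\xi$, the bounds follow from the energy estimate.
- For large $s$ and $\xi$ in a compact set that excludes 0, they follow from the Hypothesis by continuity.
- For large $s$ and small $\xi$, $M$ is the leading Floquet mode plus a remainder that decays exponentially in $s$. That mode has size $\exp[(-d\,\kappa\cdot\kappa+O(|\kappa|^4))s]$ and direction $u_0'(\theta_0)+O(|\kappa|^2)$.

Shifting the Fourier contour by $\eta=x/(|x|\sqrt s)$ gives Eq. (6).

Now let $T=\delta^{-1/3}$, normalize $\phi(0,-T)=1$, and put $r=v-e$. For $-T-1\le t\le0$ the cone condition gives
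$$|r|\le C\delta(1+|x|+|t+T|)e^{\delta|x|}. \tag{7}$$
Since $\omega_0u_0''=f'(u_0)u_0'$, (B1) gives $\mathcal Le=O(\delta^2)$. Thus $\mathcal Lr=O(\delta^2e^{\delta|x|})$. By interior parabolic estimates, all spatial derivatives of $r$ obey Eq. (7) for $-T\le t\le0$.

On this interval $B-B_0=O(\delta(1+|x|))$, so
$$(\partial_t-D\Delta-B_0)r=O\big(\delta^2(1+|x|)(T+|x|)e^{\delta|x|}\big).$$
Apply Duhamel's formula from time $-T$. We put derivatives on the kernel in the initial term, and on the source in the integral. At $(0,0)$ this gives
$$|\nabla^{j+2}r|+|Q\nabla^jr|\le C_j(\delta T^{-1/2}+\delta^2T^{5/2})=2C_j\delta'.$$

Finally, $Z\cdot e=1+O(\delta^2)$, so
$$\phi=1+Z\cdot r+O(\delta^2),\qquad w=(1-e\otimes Z)r+O(\delta^2).$$
When a derivative falls on $Z$ or $e$, the resulting term is at most $C\delta\cdot\delta T\le C\delta'$ at the origin. This proves the bounds on $\nabla^2\phi$ and $w$. Since $\Delta v=\Delta r+\Delta e$, Eq. (5) gives the bound on $\phi_t$. ∎

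### C. An effective heat equation

The next step combines averaging with the Cole-Hopf transformation of phase dynamics [18].

**Lemma 2.** Assume (B1) and (B2). Let $E=e^{\sigma(\theta-\omega_0t)}$ and $\psi=E\phi$. Then
$$\psi_t-d\Delta\psi=\partial_tR_1+\Delta R_2+R_3,\qquad R_1,R_2=O(\delta'\psi),\quad R_3=O(\varepsilon\psi). \tag{8}$$

*Proof.* We have $\Delta u=u_0'\Delta\theta+u_0''|\nabla\theta|^2+O(\delta\delta')$, and therefore
$$\theta_t=\omega_0+a\Delta\theta+b|\nabla\theta|^2+\gamma G(\theta,\tau)+O(\delta\delta'). \tag{9}$$
Insert $v=\phi e+w$ in Eq. (5), and use Lemma 1 and $\Theta''(u_0)u_0'=Z_0'$. The result is
$$\phi_t=a\Delta\phi+2b\nabla\theta\cdot\nabla\phi+(a'\Delta\theta+b'|\nabla\theta|^2)\phi+Z_0\cdot D\Delta w+O(\varepsilon\phi).$$
Since $d\sigma=c$, these two equations give
$$\begin{aligned}E^{-1}(\psi_t-d\Delta\psi)={}&(a-d)\Delta\phi+2(b-c)\nabla\theta\cdot\nabla\phi+[a'+\sigma(a-d)]\phi\Delta\theta\\&+[b'+\sigma(b-c)]\phi|\nabla\theta|^2+Z_0\cdot D\Delta w+O(\varepsilon\phi).\end{aligned}$$

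Each of the first four terms has the form $q(\theta)X$, with $\langle q\rangle=0$ and $X=O(\delta'\phi)$. Write $q=\omega_0\hat q'$ with $\hat q$ periodic. Since $E_t=O(\delta^2E)$,
$$EqX=\partial_t(E\hat qX)-E\hat qX_t+O(\varepsilon\psi).$$
For the second, third, and fourth terms, $X_t=O(\delta\delta'\phi)$ by Lemma 1 and (B2).

What remains is $E\hat q\,\Delta\phi_t$ and $EZ_0\cdot D\Delta w$. In each, $\Delta$ acts on a quantity that is $O(\delta'\phi)$, and the coefficient has gradient $O(\delta E)$. Moving the coefficient inside $\Delta$ therefore costs $O(\delta\delta'\psi)$. ∎

### D. Invariance of the cone

**Lemma 3.** Assume (B1) and (B2), and let $\bar k$ be the length of the spatial mean of $\nabla\theta$. Then
$$|\nabla\ln\psi|\le\beta:=C\big[\bar k+(\sqrt\gamma+\delta^{13/12})\ln N\big].$$

*Proof.* Let $H_s=e^{sd\Delta}$ and $\tilde\psi=\psi-R_1$. Then $\tilde\psi=\psi(1+O(\delta'))$ and
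$$\tilde\psi_t-d\Delta\tilde\psi=\Delta R+R_3,\qquad R=R_2+dR_1 .$$
For $s\le\delta^{-2}$ we have
$$|\Delta H_sR|\le C\delta'(1+s)^{-1}H_s\tilde\psi .$$
For $s\le1$, put $\Delta$ on $R$. For $s\ge1$, put it on the Gaussian and use $|\nabla\ln\psi|\le C\delta$. It follows that
$$\big|\partial_s\ln H_s\tilde\psi(t-s)\big|\le C[\delta'/(1+s)+\varepsilon],\qquad s\le\delta^{-2}.$$

We integrate this bound and chain it over intervals of length $\delta^{-2}$, using the positivity of $H_s$. Since $\delta^2\delta'|\ln\delta|\le\varepsilon$, we obtain for *all* $s>0$
$$|\ln\psi(t)-\ln H_s\tilde\psi(t-s)|\le C(\delta'|\ln\delta|+\varepsilon s). \tag{10}$$

The function $\ln H_s\tilde\psi+|x|^2/(4ds)$ is convex, because it is the logarithm of a Laplace transform of a positive function. Let $\Lambda$ be $\ln\psi(t)$ restricted to a line parallel to a side of the rectangle. Equation (10) with $s=|z|/\sqrt\varepsilon$ gives
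$$\Lambda(x+2z)-2\Lambda(x+z)+\Lambda(x)\ge-C(\sqrt\varepsilon\,|z|+\delta'|\ln\delta|).$$
The slopes $S(z)=[\Lambda(x+z)-\Lambda(x)]/|z|$ therefore satisfy
$$S(z)\le S(2z)+C\sqrt\varepsilon+C\delta'|\ln\delta|/|z|.$$

When $|z|$ equals the length of the side, periodicity gives $|S(z)|\le|\sigma|\bar k$. Halve $z$ repeatedly until $1\le|z|<2$. For both signs of $z$ we get
$$S(z)\le|\sigma|\bar k+C\sqrt\varepsilon\ln N+C\delta'|\ln\delta|.$$
By Lemma 1, $|\Lambda''|\le C\delta'$, so the same bound holds for $|\Lambda'(x)|$. Finally, $\sqrt\varepsilon\le\sqrt\gamma+\delta^{13/12}$ and $\delta'|\ln\delta|\le C\delta^{13/12}$. ∎

We have $\nabla\ln\phi=\nabla\ln\psi-\sigma\nabla\theta$. By Lemmas 1 and 3, there is thus a constant $C_1\ge1$ such that the inequality
$$C_1(\beta+\sup|\nabla\theta|+\delta')\le\delta/2 \tag{11}$$
implies the following property.

**(P)** If $v\in\mathcal C(\delta)$ and $\mathcal Lv=O(\gamma\phi)$ for $t\le t_1$, then $v\in\mathcal C(\delta/2)$ for $t\le t_1$. If also $\mathcal Lv=0$ for $t>t_1$, then $v\in\mathcal C(\delta/2)$ for all $t$.

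The second sentence follows from the first by continuity in time. The bound $|\phi_t|\le\delta\phi$ keeps $\phi$ positive, and a jump of $\phi_t$ at $t_1$ is at most $C\delta^2\phi$.

### E. Leading multiplier and drift

Assume now (B1), (B2), and Eq. (11). Suppose that $u(x,t)=V(x_1+\zeta\tau,x_2,\tau)$, with $V$ of period $2\pi m$ in $\tau$. Multipliers refer to the period $T_*=mT_f$ in the moving frame, where the period map is compact.

One family of perturbations in the cone is always available. Let $v^{t'}$ equal $u_t$ for $t\le t'$ and solve $\mathcal Lv=0$ afterward. We have $\mathcal Lu_t=\gamma\omega_fg_\tau$ and $u_t=\omega_0e+O(\delta^2)$. By (B1) and Eq. (5), for $v=u_t$ we find $\phi=\omega_0+O(\delta^2)$, while $\nabla\phi$, $\phi_t$, and $w$ are $O(\delta^2)$. By (P), $v^{t'}\in\mathcal C(\delta)$ for all times.

The next lemma adapts the Krein-Rutman argument.

**Lemma 4.** Suppose that a Floquet solution $v_+$, with multiplier $\lambda_+>0$, lies in $\mathcal C(\delta)$ for all $t$. Then $\lambda_+$ is algebraically simple, and every other multiplier has smaller modulus. If $\zeta=0$, such a $v_+$ exists.

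*Proof.* Constants in this proof may depend on $u$. Let $v$ be a Floquet solution with multiplier $\lambda$, where $|\lambda|\ge\lambda_+$. Choose its complex phase so that $\hat v=\operatorname{Re}v\ne0$, and take $v$ real if $\lambda$ is real.

For $t\le0$, $v$ and its derivatives are bounded by $C\phi_+$. Since $v_+\in\mathcal C(\delta/2)$, both $v_+\pm s\hat v$ lie in $\mathcal C(\delta)$ for $t\le0$ and small $s$. By (P) they stay there, so $|\hat v|\le C\phi_+$ for all $t$. The same holds for $\operatorname{Im}v$. Hence $|\lambda|=\lambda_+$.

Let $s_*$ be the supremum of the $s>0$ for which $\phi_+-s\hat\phi>0$ everywhere. Consider the set of $s\in[0,s_*)$ for which $v_+-s\hat v\in\mathcal C(\delta)$ at all times. This set is closed, and it is open by (P), so it is all of $[0,s_*)$. If $\hat\phi\equiv0$, letting $s\to\infty$ would force $\hat v=0$. After a change of sign of $v$ we may therefore assume that $s_*<\infty$.

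The solution $v_*=v_+-s_*\hat v$ obeys the cone inequality, with $\phi_*\ge0$ and $\inf\phi_*/\phi_+=0$. That inequality spreads smallness of $\phi_*$ over the rectangle and over one period, and it gives $|v_*|\le C\phi_*$. So $\lambda_+^{-j}v_*(jT_*)\to0$ along some sequence of integers $j$. Passing to a subsequence,
$$v_+(0)=s_*\operatorname{Re}[z\,v(0)]\qquad\text{for some }|z|=1.$$
This forces $\lambda=\lambda_+$, and then $v$ is a multiple of $v_+$.

A Jordan block would give a solution $v_1-tv_+$, with $v_1$ and its derivatives bounded by $C\phi_+$. This solution lies in $\mathcal C(\delta)$ for all sufficiently negative $t$. Its phase component is negative for large positive $t$, which contradicts (P).

For existence, consider the solutions of $\mathcal Lv=0$ that lie in $\mathcal C(\delta)$ for $t\le0$ and have $\int\phi(x,0)\,dx=1$. They form a convex set. By the cone bounds and parabolic regularity, it is compact in the topology of smooth convergence on bounded time intervals. It contains a limit of the normalized $v^{t'}$ as $t'\to-\infty$, so it is not empty. By (P), advancing time by $T_*$ and normalizing maps the set continuously into itself. The Schauder-Tychonoff theorem gives a fixed point, which is $v_+$. ∎

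**Lemma 5.** If $\partial_1u\in\mathcal C(\delta)$ for all $t$, then $(V,\zeta)$ continues smoothly in $(\gamma,\omega_f)$. The continuation is locally unique up to translation, and
$$\frac{\partial\zeta}{\partial\omega_f}\le-\frac{s_0}{\omega_f^2},\qquad s_0=\frac{\omega_0}{40\delta}.$$

*Proof.* The profile solves
$$\omega_f(V_\tau+\zeta\,\partial_1V)=D\Delta V+f(V)+\gamma g(V,\tau).$$
On periodic functions in parabolic Hölder spaces, the linearization is Fredholm of index zero. By Lemma 4 with $v_+=\partial_1u$, its kernel is spanned by $\partial_1V$, which is not in its range. The implicit function theorem gives the continuation.

Differentiating in $\omega_f$ produces a bounded function $v_1=-\omega_f\,\partial V/\partial\omega_f$ with
$$\mathcal Lv_1=u_t+\omega_f^2\zeta'\,\partial_1u .$$

Let $p=\partial_1\theta$, the phase component of $\partial_1u$. By Eq. (11), $s_0p\le\omega_0/4$. For $t\le t'$, the perturbation $v^{t'}-s_0\partial_1u$ thus has $\phi\ge\omega_0/2$, and
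$$|\nabla\phi|+|\phi_t|+|w|+|\nabla w|\le C\delta^2+\delta\omega_0/8\le\delta\phi/2.$$
By (P) it stays in the cone. So the phase component of $v^{t'}$ is always at least $s_0p$.

Now write $v_1(t)$ by Duhamel's formula from time 0. The homogeneous part is bounded, by Lemma 4. The integral is
$$\int_0^t\big[v^{t'}(t)+\omega_f^2\zeta'\,\partial_1u(t)\big]dt',$$
and its phase component is at least $t(s_0+\omega_f^2\zeta')p$. Since $v_1$ is bounded and $\inf p>0$, we must have $s_0+\omega_f^2\zeta'\le0$. ∎

## V. PATTERN FORMATION

We will use one elementary fact. The cycle attracts exponentially, so a solution of $u_t=f(u)+h$ that stays in $\mathcal U$ for all times has $|y|\le C\sup|h|$.

### A. Standing waves: proof of Theorem 1

Take $\delta=(\ln N)^{-13}$, so that $\gamma$ and $|\nabla u|$ are at most $\delta^3$. Since $\mathcal L\nabla u=0$, interior estimates give $\nabla u=O(\delta^3)$. Then $y$ and $\theta_t-\omega_0$ are $O(\delta^3)$, and (B1) and (B2) hold. Equation (11) holds for large $N$, because $\delta^{1/12}\ln N\to0$. Lemma 4 provides $v_+$ and $\lambda_+$.

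The derivatives $\partial_iu$ are not both zero, and they have multiplier 1. Hence $\lambda_+\ge1$. If $\lambda_+>1$, we are in case (a).

If $\lambda_+=1$, both derivatives are multiples of $v_+$, so $u$ is a plane wave with monotone phase. After relabeling and reflecting the axes, $\partial_1u\in\mathcal C(\delta)$. By Lemma 5, the locally unique continuation of $u$ has $\zeta\ne0$ as soon as $\omega_f$ is changed. This is case (b).

For no-flux boundaries, reflect $u$ evenly to a periodic rectangle. Each $\partial_i\theta$ vanishes on a line of reflection, which excludes (b). By simplicity $v_+$ is even, so it satisfies the boundary conditions. ∎

### B. Traveling waves: proof of Theorem 2

Write $x$ for $x_1$, and put $\ell=2\pi/k$, $N=k^{-2}$, and $p=\theta_x$. Take $\delta$ as in the theorem, with $K_0\ge1$, so that $k\le\delta$ and $\gamma\le\delta^2$. Call a traveling wave *regular* if three conditions hold:

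- it has values in $\mathcal U$;
- $\theta-kx-\omega t$ is periodic in both arguments of $U$;
- $u_x\in\mathcal C(\delta)$ for all $t$.

For $v=u_x$ we have $\phi=p$ and $w=y_x$.

*Bounds on a regular wave.* The integral of $p$ over one wavelength is $2\pi$. Since $|p_x|\le\delta p$ and $\ell\ge1/\delta$,
$$2\pi\ge p(x)\int_0^{1/\delta}e^{-\delta z}dz,\qquad\text{so}\qquad p\le10\delta.$$
The cone condition then gives $|u_x|\le C\delta$ and $|u_{xx}|\le C\delta^2$. Interior estimates for $\mathcal Lu_x=0$ and $\mathcal Lu_{xx}=B_xu_x$ extend these bounds to higher derivatives. It follows that $y$ and $\theta_t-\omega_0$ are $O(\delta^2)$, so (B1) holds. Lemma 1, applied to $u_x$, gives (B2). None of the constants depends on $K_0$.

Lemma 3, applied to $u_x$, shows that $e^{\sigma\theta}p$ has logarithmic derivative at most $\beta$. Over one wavelength $e^{\sigma\theta}$ changes by at most the factor $e^{2\pi|\sigma|}$. Therefore
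$$2\pi\ge e^{-2\pi|\sigma|}p(x)\int_0^\ell e^{-\beta z}dz,\qquad\text{so}\qquad p\le C(\beta+k).$$
The left side of Eq. (11) is thus at most $C\delta(K_0^{-1}+\delta^{1/12}|\ln k|)$.

Fix $K_0$ large. Since $\delta\le K_0(k+|\ln k|^{-19})$, we have $\delta^{1/12}|\ln k|\to0$ as $k\to0$. So Eq. (11) holds for $k\le k_0$, on all the rectangles named in the theorem. Every regular wave therefore has $u_x\in\mathcal C(\delta/2)$. It is linearly stable by Lemma 4. Lemma 5, with $m=1$ and $\zeta=R/k$, gives the first inequality in Eq. (3).

*Existence.* Long unforced waves are classical [19], and can be obtained as follows. Their equation is
$$U'=(\omega-k^2D\partial)^{-1}f(U).$$
As a map from $H^j$ to $H^{j-1}$, the inverse operator differs from $1/\omega$ by $O(k^2)$. At $k=0$ the linearization in $(U,\omega)$, with a phase condition, is invertible because the multiplier 1 is simple. Hence there is a solution $U=u_0+O(k^2)$ in any fixed $H^j$. It has $p=k+O(k^3)$, while $p_x$, $p_t$, and $y_x$ are $O(k^3)$. So it is regular.

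At fixed $k$, the regular waves over the parameter rectangle $[0,|\ln k|^{-40}]\times I$ form a compact set, by the bounds above. In a limit $p$ stays positive, because $|p_x|\le\delta p$ and its mean is $k$. By Lemma 5, applied to functions of $x_1$ alone, each regular wave continues uniquely up to translation. The continuation is regular, because the wave lies in $\mathcal C(\delta/2)$ and in the interior of $\mathcal U$.

Modulo translation, the regular waves therefore form a covering of the parameter rectangle. The rectangle is simply connected, and the sheet through the unforced wave is the required family.

*Comparison with one oscillator.* Let $\tilde\theta=\Theta_\gamma(u,\omega_ft)$. By Eqs. (1) and (2),
$$\tilde\theta_t=F(\tilde\theta,\omega_ft)+\nabla_u\Theta_\gamma\cdot Du_{xx}.$$
We have $\tilde\theta_x\ge p/2$. The cone condition and $p\le10\delta$ give $|u_{xx}|\le C\delta p$. Hence
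$$\tilde\theta_t+W\tilde\theta_x=F(\tilde\theta,\omega_ft),\qquad|W|\le C\delta, \tag{12}$$
with $W$ continuous.

Along any path with $\dot x=W$, the phase solves Eq. (2) exactly, so $\tilde\theta/t\to\omega_f\rho$. But $\tilde\theta-kx-\omega t$ is bounded, and the path has speed at most $C\delta$. Thus $|\omega-\omega_f\rho|\le Ck\delta$. ∎

### C. Phase distributions: proof of Theorem 3

(a) Let $x(\theta)$ be the inverse of $\tilde\theta(\cdot,0)$, so that $d\mu=dx/\ell$. Follow a path of Eq. (12) for one forcing period, and use $\tilde\theta(x,T_f)=\tilde\theta(x+R\ell,0)$. Together with Eq. (3) this gives
$$\left|\frac{x(\Pi\theta)-x(\theta)}{\ell}-\rho\right|\le Ck\delta .$$
Subtracting this relation at the two ends of $J$ proves the first claim.

If $\rho=n/m$, iterating it shows that the arc between $\theta$ and $\Pi^m\theta-2\pi n$ has mass at most $Cmk\delta$. Cut the circle into at most $C/\eta$ closed pieces of length at most $\eta$. In each piece, the points displaced forward by at least $\eta$ are covered by the arc that starts at the first of them. The points displaced backward are covered in the same way. Summing over the pieces proves the second claim.

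(b) Here $\delta\le C\sqrt\gamma\,|\ln\gamma|$, so $\delta\delta'=o(\gamma)$. Constants may now depend on $m,n,K,\nu$. Choose periodic functions with
$$\omega_0\hat a'=a-d,\qquad\omega_0\hat b'=b-c,\qquad\omega_f\partial_\tau\hat\Gamma(\alpha,\tau)=G(\alpha+n\tau/m,\tau)-\Gamma(\alpha).$$
Put $\alpha_0=\theta-n\tau/m$ and
$$\alpha=\alpha_0-\hat a(\theta)\theta_{xx}-\hat b(\theta)\theta_x^2-\gamma\hat\Gamma(\alpha_0,\tau).$$
By (B1) and (B2), $\alpha-\alpha_0=O(\delta^2)$ and $(\alpha-\alpha_0)_x=O(\delta\delta')$. In the variables $X=\sqrt\gamma\,x$ and $S=\gamma t$, Eq. (9) becomes
$$\alpha_S=d\alpha_{XX}+c\alpha_X^2+\nu+\Gamma(\alpha)+o(1), \tag{13}$$
with a uniform error. Without that error, this is the familiar forced phase equation [3,5,6].

Translate so that $\theta(0,0)=0$. Since $\theta$ is monotone, the oscillation of $\alpha-KX$ in $X$ is bounded. Comparison with the functions $KX+\text{const}\pm CS$ shows that $\alpha$ is locally bounded, and that $\Omega_\gamma=(\omega-n\omega_f/m)/\gamma$ is bounded.

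The function $e^{\sigma\alpha}$, or $\alpha$ itself if $c=0$, solves a heat equation with a locally bounded source. So $\alpha$, $\alpha_X$, and $\Omega_\gamma$ converge along a subsequence, and the limit solves Eq. (13) without the error.

The wave satisfies
$$\alpha(X,S+h)=\alpha(X+\Omega_\gamma h/K,S),\qquad h=\gamma mT_f\to0.$$
The limit is therefore a traveling wave $\alpha_*(X+\Omega S/K)$, and $\alpha_*'>0$ by the strong maximum principle. Setting $P(\alpha_*)=\alpha_*'$ gives Eq. (4). Conversely, every positive periodic solution of Eq. (4) defines such a wave.

By comparison, two such waves have the same $\Omega$. Translating one until it touches the other shows that they have the same profile. Hence $(P,\Omega)$ is unique, and the whole family converges. Since $\alpha_*+2\pi/m$ is also such a wave, $P$ has period $2\pi/m$. The density of $\mu$ is $k/(2\pi\tilde\theta_x)$, and $\tilde\theta_x/p\to1$, so the density converges as stated.

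To count peaks, differentiate Eq. (4):
$$dPP''+(dP'+2cP-\Omega/K)P'=-\Gamma'.$$
After multiplication by a positive integrating factor, $P'$ is strictly monotone between consecutive zeros of $\Gamma'$. It therefore has at most two zeros per period $2\pi/m$. So $P$ has exactly one maximum and one minimum in each period. ∎

### D. Onset of the peaks and bending of the tongues

For sinusoidal forcing, $g=g_1(u)\sin\tau$, and $n=1$, we have $\Gamma=A\sin(m\theta-\text{const})$. Here $A$ is the modulus of the $m$th Fourier coefficient of $Z_0\cdot g_1(u_0)$. If $A\ne0$, the limiting density has exactly $m$ peaks for every detuning and every $K$.

The chi-square statistic of Ref. [2], taken per sample and with fine bins, becomes $\chi^2=\langle(K/P-1)^2\rangle$. For small $A$ the implicit function theorem applies to Eq. (4). It gives $P=K(1+Aq)+O(A^2)$, where
$$dK^2q'+(cK^2-\nu)q=-\sin(m\theta-\text{const}).$$
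In the original variables, to leading order,
$$\chi^2\simeq\frac{\gamma^2A^2}{2\,[(dmk^2)^2+(\Delta_0-2ck^2)^2]},\qquad\Delta_0=\omega_0+ck^2-\omega_f/m. \tag{14}$$
For long waves the onset is thus quadratic in the forcing amplitude and Lorentzian in the detuning. Reference [2] described the growth in its simulated spirals as exponential.

Exact resonance corresponds to $\Omega=0$. Equation (4) is then linear in $P^2$, as is known for stationary fronts of the phase equation [5,6]. For $c\ne0$,
$$P^2=-\frac\nu c+A_1\sin(m\theta-\text{const}),\qquad A_1=\frac{A}{\sqrt{c^2+d^2m^2/4}}.$$
The condition $\langle1/P\rangle=1/K$ selects a single value of $\nu$.

For $A\ll K^2$ this value is $\nu\simeq-cK^2$, so that $\omega_f/m\simeq\omega_0+ck^2$, the frequency of the unforced wave. For $A\gg K^2$ it is $\nu\simeq-cA_1$, which lies inside the oscillator's tongue $|\nu|<A$. The resonance curve therefore starts at the wave frequency and bends into the tongue of the uniform oscillation as the forcing grows.

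## VI. DISCUSSION

The results give a weak-forcing phase diagram for slowly varying patterns near a stable oscillation. Standing waves are unstable. Traveling waves are stable but lock only on curves. Their frequency ratio nevertheless stays within $Ck\delta$ of the oscillator's staircase, so a measurement with finite frequency tolerance assigns them to the oscillator's tongues, in the same order. This agrees with the Farey ordering, the peaked histograms, and the bending of the tongues reported in Ref. [2]. It is also consistent with the finding there that standing waves appear at higher forcing than traveling ones.

The theorems have definite limits.

- They do not cover spiral cores, which leave the tube $\mathcal U$, or strong forcing, where stable standing waves are known [7,8].
- The forcing is assumed smooth, and we have not checked the Hypothesis for the unequal diffusion coefficients simulated in Ref. [2].
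- In higher-order tongues, Theorem 3(a) does not determine how the weight is divided among different periodic orbits of the oscillator.
- We do not take $k\to0$ at fixed $\gamma$. The exponent 40 is not optimized.

The last restriction comes from the factor $\ln N$ in Lemma 3. A similar logarithmic growth of gradients is known for Hamilton-Jacobi equations with time-dependent potentials [20], so removing it will probably require more than a bound on the size of the forcing.
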